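# A SHORT PROOF OF THE MOMENT INEQUALITY FOR CANONICAL U-STATISTICS

Claude

*Autonomous unpublished manuscript*

We give an elementary, self-contained proof of Adamczak's moment inequality for real-valued canonical U-statistics of arbitrary order. Rosenthal's inequality, applied once in each coordinate, reduces the problem to Gaussian chaoses. For these, Latała's upper bound follows from integration by parts, the chain rule and Hölder's inequality. No estimate for the supremum of a Gaussian or empirical process is needed.

**1. Introduction.** The moments of a canonical U-statistic of order $d$ are controlled by norms of its kernel indexed by partitions of subsets of $\{1,\dots,d\}$. Giné, Latała and Zinn [5] proved this for $d=2$ and Adamczak [1, Theorem 6] for all $d$. By the central limit theorem, the result includes the upper bound in Latała's estimate for Gaussian chaoses [7], so any self-contained proof must also account for that bound.

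The argument in [1] is an induction on $d$ based on Talagrand's inequality for empirical processes. It requires a bound on the expected norm of a sum of independent random tensors. This is derived from Latała's bound for Gaussian tensors, the hard part of [7], by symmetrization, Slepian's lemma and an inequality from [3] for suprema of sums of squares. A further induction, using the estimates of [5] for nonnegative kernels, turns sums into maxima.

The Gaussian input has since been simplified. Lehec [9] proved it by generic chaining, and Aden-Ali [2] gave a short proof by Gaussian smoothing and the PAC-Bayesian lemma. The simplest previous route to the U-statistic inequality that we know is the argument of [1] with the estimate of [2] inserted. Recent extensions of Latała's theorem are due to Meller [10], for variables with regular moment growth, and to Zhao [13], for Banach space valued chaoses.

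The proof below avoids norms of random tensors altogether. Its main observation is that integrating by parts in $\mathbb EG^q$, where $G$ is a Gaussian chaos, gives a sum over partitions whose terms are bounded directly by the required norms. We have not found this argument in the literature. The passage from Gaussian chaoses to U-statistics then needs only the scalar Rosenthal inequality and a counting argument. Both are proved here, and the sources of the ideas we borrow are indicated where they are used.

The inequality is stated in Section 2. Section 3 treats Gaussian chaoses. In Section 4 we complete the proof and deduce the tail bound for bounded kernels.

## 2. The moment inequality.

2.1. *Basic definitions and notation.* Write $I_n=\{1,\dots,n\}$. Let $(X_i^{(j)})_{i\in I_n,j\in I_d}$ be independent random variables with values in a Polish space $\Sigma$. For $I\subseteq I_d$, the symbol $\mathbb E_I$ means integration in the variables $X_i^{(j)}$ with $j\in I$, and $\mathrm i_I=(i_j)_{j\in I}$. Complements are taken in $I_d$.

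Let $h_{\mathrm i}:\Sigma^d\to\mathbb R$, $\mathrm i\in I_n^d$, be Borel functions, and abbreviate $h_{\mathrm i}(X^{(1)}_{i_1},\dots,X^{(d)}_{i_d})$ to $h_{\mathrm i}$. We assume that these kernels are integrable and *canonical*, that is, $\mathbb E_{\{j\}}h_{\mathrm i}=0$ a.s. for all $j$ and $\mathrm i$. Put

$$Z=\sum_{\mathrm i\in I_n^d}h_{\mathrm i}.$$

It is convenient to treat an index and its variable as one argument. On $T=I_n\times\Sigma$ define the measures

$$\mu_j(\{i\}\times B)=\mathbb P(X_i^{(j)}\in B),\qquad \mu_I=\bigotimes_{j\in I}\mu_j,$$

and set $h(t_1,\dots,t_d)=h_{\mathrm i}(x_1,\dots,x_d)$ for $t_j=(i_j,x_j)$. Integration against $\mu_I$ is then the operation $\sum_{\mathrm i_I}\mathbb E_I$.

Let $\mathcal P_I$ be the set of partitions of $I$ into nonempty blocks, and let $\deg\mathcal J$ be the number of blocks of $\mathcal J$. The only element of $\mathcal P_\varnothing$ is the empty partition, of degree $0$.

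DEFINITION 1. For $I\ne\varnothing$ and $\mathcal J\in\mathcal P_I$, define a function of $t_{I^c}$ by

$$\|h\|_{\mathcal J}=\sup\Big\{\Big|\int h(t)\prod_{J\in\mathcal J}f_J(t_J)\,d\mu_I(t_I)\Big|:\ \int f_J^2\,d\mu_J\le1\text{ for all }J\in\mathcal J\Big\}.$$

Put also $\|h\|_\varnothing=|h|$. The value of $\|h\|_{\mathcal J}$ at $t_j=(i_j,X^{(j)}_{i_j})$, $j\in I^c$, is denoted by $\|(h_{\mathrm i})_{\mathrm i_I}\|_{\mathcal J}$.

These are the quantities of [1, Definition 3]. We only need them for square integrable $h$. They are then measurable, since the spaces $L^2(\mu_J)$ are separable. By the Cauchy–Schwarz inequality, for $\mathcal J\in\mathcal P_I$,

$$\|h\|_{\mathcal J}^2\le\int h^2\,d\mu_I,\qquad\text{with equality if }\mathcal J=\{I\}.\tag{1}$$

We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable and $|\cdot|$ for the Euclidean norm of an array. The symbol $K_d$ denotes a constant depending only on $d$, which may change from line to line. If $g$ is standard Gaussian and $p\ge2$, Stirling's bound $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ gives $\mathbb E|g|^p\ge\sqrt{2/e}\,((p+1)/e)^{p/2}$. Since $(1+1/p)^p\ge e/2$, it follows that

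$$\gamma_p:=\|g\|_p\ge\sqrt{p/e}.\tag{2}$$

2.2. *Statement of the result.*

THEOREM 1 (Adamczak). *For every $p\ge2$,*

$$\mathbb E|Z|^p\le K_d^p\sum_{I\subseteq I_d}\sum_{\mathcal J\in\mathcal P_I}p^{p(\#I^c+\deg\mathcal J/2)}\,\mathbb E_{I^c}\max_{\mathrm i_{I^c}}\|(h_{\mathrm i})_{\mathrm i_I}\|_{\mathcal J}^p.$$

REMARK. In [1, Theorem 6] the constant is misprinted as $K_d$. The proof there gives $K_d^p$, which is also the form stated for $d=3$ in [1, Theorem 4] and used in the proof of [1, Theorem 8].

Fix $p\ge2$. The term with $I=\varnothing$ is $p^{pd}\,\mathbb E\max_{\mathrm i}|h_{\mathrm i}|^p$, so in proving the theorem we may and do assume that all $h_{\mathrm i}$ belong to $L^p$. For $\mathcal J\in\mathcal P_I$ put

$$w_{\mathcal J}=p^{\#I^c+\deg\mathcal J/2},\qquad M_{\mathcal J}=\mathbb E\max_{\mathrm i_{I^c}}\|(h_{\mathrm i})_{\mathrm i_I}\|^p_{\mathcal J},\qquad S_{\mathcal J}=\sum_{\mathrm i_{I^c}}\mathbb E\|(h_{\mathrm i})_{\mathrm i_I}\|^p_{\mathcal J}=\int\|h\|_{\mathcal J}^p\,d\mu_{I^c}.$$

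We first prove the inequality with $S_{\mathcal J}$ in place of $M_{\mathcal J}$ and then compare the two.

## 3. Gaussian chaoses.

In this section $T$ is any finite set and $A=(a_t)_{t\in T^d}$ is a real array. For $\mathcal J\in\mathcal P_{I_d}$ let

$$\|A\|_{\mathcal J}=\sup\Big\{\Big|\sum_ta_t\prod_{J\in\mathcal J}x^J_{t_J}\Big|:\ x^J\in\mathbb R^{T^J},\ |x^J|\le1\Big\}.$$

Let $g^{(1)},\dots,g^{(d)}$ be independent standard Gaussian vectors in $\mathbb R^T$, and put

$$G=\sum_{t\in T^d}a_t\,g^{(1)}_{t_1}\cdots g^{(d)}_{t_d}.$$

The following is the upper bound of [7, Theorem 1], with explicit constants.

THEOREM 2. *For every $p\ge2$,*

$$\|G\|_p\le\sum_{\mathcal J\in\mathcal P_{I_d}}(2ep)^{\deg\mathcal J/2}\|A\|_{\mathcal J}.$$

Let $\partial^{(j)}_s$ denote differentiation with respect to $g^{(j)}_s$. For nonempty $J\subseteq I_d$, let $D_JG$ be the random array with entries

$$(D_JG)_{t_J}=\Big(\prod_{j\in J}\partial^{(j)}_{t_j}\Big)G=\sum_{t_{J^c}}a_t\prod_{j\notin J}g^{(j)}_{t_j}.$$

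We need a bound of Bernstein–Markov type for these arrays. For general polynomials such bounds are a subject of their own (see [4]), but for multilinear forms they are immediate.

LEMMA 1. *For $q\ge2$ and nonempty $J\subseteq I_d$, we have $\big\||D_JG|\big\|_q\le\gamma_q^{-1}\|G\|_q$.*

PROOF. Choose $j\in J$. Given all the vectors except $g^{(j)}$, the variable $G$ is centered Gaussian with variance $|D_{\{j\}}G|^2$. Hence $\|G\|_q=\gamma_q\big\||D_{\{j\}}G|\big\|_q$. By orthonormality of the monomials, $|D_JG|^2$ is the expectation of $|D_{\{j\}}G|^2$ with respect to the vectors $g^{(l)}$, $l\in J\setminus\{j\}$. Jensen's inequality with exponent $q/2$ finishes the proof. □

PROOF OF THEOREM 2. Choose an even integer $q$ with $p\le q\le2p$. We use the identity $\mathbb E\,g^{(j)}_sF=\mathbb E\,\partial^{(j)}_sF$, valid for polynomials $F$, once for each $j$. (This is the usual duality step of Malliavin calculus.) The $d$ Gaussian factors come from different vectors, so no derivative falls on another factor, and

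$$\mathbb EG^q=\sum_ta_t\,\mathbb E\big[g^{(1)}_{t_1}\cdots g^{(d)}_{t_d}\,G^{q-1}\big]=\mathbb E\sum_ta_t\,\partial^{(1)}_{t_1}\cdots\partial^{(d)}_{t_d}\big(G^{q-1}\big).$$

For a smooth function $\varphi$, the chain rule of Faà di Bruno reads

$$\partial^{(1)}_{t_1}\cdots\partial^{(d)}_{t_d}\varphi(G)=\sum_{\mathcal J\in\mathcal P_{I_d}}\varphi^{(\deg\mathcal J)}(G)\prod_{J\in\mathcal J}(D_JG)_{t_J}.$$

Indeed, each successive derivative either falls on $\varphi$ and opens a new block, or joins an existing block.

Take $\varphi(x)=x^{q-1}$ and consider the contribution to $\mathbb EG^q$ of a partition $\mathcal J$ of degree $k$. It vanishes if $k\ge q$. Otherwise, by the definition of $\|A\|_{\mathcal J}$, Hölder's inequality and Lemma 1, it is at most

$$
\begin{aligned}
q^k\,\mathbb E\Big[|G|^{q-1-k}\Big|\sum_ta_t\prod_{J\in\mathcal J}(D_JG)_{t_J}\Big|\Big]
&\le q^k\|A\|_{\mathcal J}\,\mathbb E\Big[|G|^{q-1-k}\prod_{J\in\mathcal J}|D_JG|\Big]\\
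&\le q^k\|A\|_{\mathcal J}\,\|G\|_q^{q-1-k}\prod_{J\in\mathcal J}\big\||D_JG|\big\|_q\\
&\le(q/\gamma_q)^k\|A\|_{\mathcal J}\,\|G\|_q^{q-1}.
\end{aligned}
$$

Sum over $\mathcal J$ and divide by $\|G\|_q^{q-1}$, which we may assume is nonzero. The theorem follows, since $\|G\|_p\le\|G\|_q$ and $q/\gamma_q\le\sqrt{eq}\le\sqrt{2ep}$ by (2). □

## 4. Canonical U-statistics.

4.1. *Comparison with Gaussian chaoses.* Our next goal is the following estimate, which corresponds to [1, Lemma 10].

PROPOSITION 1. *We have*

$$\mathbb E|Z|^p\le K_d^p\sum_{I\subseteq I_d}\sum_{\mathcal J\in\mathcal P_I}w_{\mathcal J}^pS_{\mathcal J}.$$

We iterate Rosenthal's inequality, as is done in [5], but we write its variance term as a Gaussian moment so that multilinearity is preserved. Kolesko and Latała [6] used a similar reduction for chaoses in variables with log-convex tails. The form of Rosenthal's inequality that we need is well known (see [11, 12]), and we include a proof by the standard leave-one-out argument.

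LEMMA 2. *Let $Y_1,\dots,Y_n\in L^p$ be independent and centered. Put $Y=\sum_iY_i$ and $\sigma^2=\mathbb EY^2$. Then*

$$\mathbb E|Y|^p\le e^p\,\mathbb E|\sigma g|^p+p^p\sum_i\mathbb E|Y_i|^p.$$

PROOF. We may assume $p>2$. Let $\varphi(x)=|x|^{p-1}\operatorname{sgn}x$ and $U_i=Y-Y_i$. Since $\mathbb EY_i\varphi(U_i)=0$, the mean value theorem gives

$$\mathbb E|Y|^p=\sum_i\mathbb EY_i\big(\varphi(Y)-\varphi(U_i)\big)\le p\sum_i\mathbb EY_i^2(|U_i|+|Y_i|)^{p-2}.$$

For $a,b\ge0$ we have $(a+b)^{p-2}\le e\,a^{p-2}+(pb)^{p-2}$, as one sees by distinguishing the cases $(p-1)b\le a$ and $(p-1)b>a$. Moreover, $U_i$ is independent of $Y_i$, and $\|U_i\|_p\le\|Y\|_p$ by Jensen's inequality. Therefore

$$\mathbb E|Y|^p\le ep\,\sigma^2\|Y\|_p^{p-2}+p^{p-1}\sum_i\mathbb E|Y_i|^p.$$

By Young's inequality, the first term on the right is at most $\frac2p(ep\sigma^2)^{p/2}+(1-\frac2p)\mathbb E|Y|^p$. Rearrange, and note that $(ep\sigma^2)^{p/2}\le e^p\,\mathbb E|\sigma g|^p$ by (2). □

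PROOF OF PROPOSITION 1. Suppose first that $\Sigma$ is finite. Define random vectors $\xi_j,\eta_j\in\mathbb R^T$ by

$$\xi_j(s)=\mathbf 1_{\{X^{(j)}_i=x\}}-\mu_j(s),\qquad\eta_j(s)=\sqrt{\mu_j(s)}\,g^{(j)}_s,\qquad s=(i,x)\in T.$$

Consider the multilinear form $H(y_1,\dots,y_d)=\sum_{t\in T^d}h(t)\prod_jy_j(t_j)$. Since the kernels are canonical,

$$H(\xi_1,\dots,\xi_d)=\sum_{\mathrm i}\prod_{j=1}^d(\mathrm{Id}-\mathbb E_{\{j\}})h_{\mathrm i}=Z\qquad\text{a.s.}$$

For $f\in\mathbb R^T$, apply Lemma 2 to $Y_i=f(i,X_i^{(j)})-\mathbb Ef(i,X_i^{(j)})$. Here $\sigma^2\le\int f^2d\mu_j=\mathbb E\langle f,\eta_j\rangle^2$, so

$$\mathbb E|\langle f,\xi_j\rangle|^p\le e^p\,\mathbb E|\langle f,\eta_j\rangle|^p+(2p)^p\int|f|^p\,d\mu_j=\int|\langle f,y\rangle|^p\,d\nu_j(y).\tag{3}$$

The measure $\nu_j$ on $\mathbb R^T$ is defined by

$$\nu_j=e^p\,\mathrm{Law}(\eta_j)+(2p)^p\sum_{s\in T}\mu_j(s)\,\delta_{\mathbf e_s},$$

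where $(\mathbf e_s)$ is the standard basis.

The form $H$ is linear in each argument and the $\xi_j$ are independent. By (3) and Fubini's theorem we may therefore replace the law of $\xi_j$ by $\nu_j$, for $j=1,\dots,d$ in turn. Expanding the resulting product measure, we get

$$
\begin{aligned}
\mathbb E|Z|^p&\le\int|H|^p\,d(\nu_1\otimes\dots\otimes\nu_d)\\
&=\sum_{I\subseteq I_d}e^{p\#I}(2p)^{p\#I^c}\int\mathbb E\Big|\sum_{t_I}h(t)\prod_{j\in I}\eta_j(t_j)\Big|^p\,d\mu_{I^c}(t_{I^c}).
\end{aligned}\tag{4}
$$

For $I=\varnothing$ the last integral is $S_\varnothing$. For $I\neq\varnothing$ and fixed $t_{I^c}$, the inner sum is a Gaussian chaos with coefficients $a_{t_I}=h(t)\prod_{j\in I}\sqrt{\mu_j(t_j)}$. The substitution $x^J_{t_J}=f_J(t_J)\prod_{j\in J}\sqrt{\mu_j(t_j)}$ shows that the $\mathcal J$-norm of this array is $\|h\|_{\mathcal J}(t_{I^c})$. By Theorem 2, the integral in (4) is thus at most $K_d^p\sum_{\mathcal J\in\mathcal P_I}p^{p\deg\mathcal J/2}S_{\mathcal J}$. This proves the proposition for finite $\Sigma$.

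In general, choose successively finer finite Borel partitions $\pi_m$ of $\Sigma$ which together generate the Borel $\sigma$-field. For a given $m$, let $P_j$ average the argument $t_j$ with respect to $\mu_j$ over the cells $\{i\}\times B$, $B\in\pi_m$. Put $P_I=\prod_{j\in I}P_j$ and $h^m=P_{I_d}h$. The kernels $h^m$ are canonical and depend only on the cells containing the variables, so the finite case applies to them.

For $\mathcal J\in\mathcal P_I$ we have

$$\|h^m\|_{\mathcal J}\le\|P_{I^c}h\|_{\mathcal J}\le P_{I^c}\|h\|_{\mathcal J}\qquad\text{a.e.}$$

The first inequality holds because each $P_J$, $J\in\mathcal J$, is an orthogonal projection in $L^2(\mu_J)$ and can be moved onto $f_J$. The second holds by convexity of the norm. By Jensen's inequality, replacing $h$ by $h^m$ therefore does not increase $S_{\mathcal J}$. Finally, $h^m_{\mathrm i}\to h_{\mathrm i}$ in $L^p$ by martingale convergence, and we let $m\to\infty$. □

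4.2. *From sums to maxima.* The next lemma takes the place of [1, Lemmas 3–5]. Its proof truncates at conditional second moments and counts the large terms, in the spirit of Latała and Zinn [8].

LEMMA 3. *For $I\subseteq I_d$, $\mathcal J\in\mathcal P_I$ and $\lambda\ge1$,*

$$S_{\mathcal J}\le2^d\lambda^2M_{\mathcal J}+\lambda^{2-p}\sum_{I\subsetneq L\subseteq I_d}S_{\{L\}}.$$

PROOF. If $I=I_d$, then $S_{\mathcal J}=M_{\mathcal J}$, so assume $I\ne I_d$. In this proof $\mathrm i,\mathrm k$ range over $I_n^{I^c}$, and $L$ ranges over the sets with $I\subsetneq L\subseteq I_d$.

Let $u_{\mathrm i}$ and $v_{L,\mathrm i}$ be the values of $\|h\|_{\mathcal J}$ and $\|h\|_{\{L\}}$ at $t_j=(i_j,X^{(j)}_{i_j})$. Both are measurable with respect to $\mathcal G_{\mathrm i}=\sigma(X^{(j)}_{i_j}:j\in I^c)$, and $v_{L,\mathrm i}$ involves only the coordinates $j\in L^c$. By (1),

$$\sum_{\mathrm k:\ \mathrm k_{L^c}=\mathrm i_{L^c}}\mathbb E_{L\setminus I}\,u_{\mathrm k}^2\le v_{L,\mathrm i}^2.\tag{5}$$

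Define

$$\Omega_{\mathrm i}=\{\lambda u_{\mathrm i}>v_{L,\mathrm i}\text{ for all }L\},\qquad N=\max\Big(1,\sum_{\mathrm i}\mathbf 1_{\Omega_{\mathrm i}}\Big).$$

Fix $\mathrm i$, and group the indices $\mathrm k\ne\mathrm i$ according to the set $L=I\cup\{j\in I^c:k_j\ne i_j\}$. For $\mathrm k$ in the group of $L$ we have $v_{L,\mathrm k}=v_{L,\mathrm i}$, and by independence

$$\mathbb P(\Omega_{\mathrm k}\mid\mathcal G_{\mathrm i})\le\mathbb E_{L\setminus I}\mathbf 1_{\{\lambda u_{\mathrm k}>v_{L,\mathrm i}\}}.$$

By Chebyshev's inequality and (5), these probabilities add up to at most $\lambda^2$ within each group. (If $v_{L,\mathrm i}=0$, they all vanish by (5).) There are fewer than $2^d$ groups and $N\le1+\sum_{\mathrm k\ne\mathrm i}\mathbf 1_{\Omega_{\mathrm k}}$, so $\mathbb E(N\mid\mathcal G_{\mathrm i})\le2^d\lambda^2$.

Since a maximum dominates an average, the conditional Jensen inequality for $1/N$ now gives

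$$M_{\mathcal J}\ge\mathbb E\,\frac1N\sum_{\mathrm i}u_{\mathrm i}^p\mathbf 1_{\Omega_{\mathrm i}}\ge\sum_{\mathrm i}\mathbb E\,\frac{u_{\mathrm i}^p\mathbf 1_{\Omega_{\mathrm i}}}{\mathbb E(N\mid\mathcal G_{\mathrm i})}\ge\frac1{2^d\lambda^2}\sum_{\mathrm i}\mathbb E\,u_{\mathrm i}^p\mathbf 1_{\Omega_{\mathrm i}}.$$

Outside $\Omega_{\mathrm i}$ we have $u_{\mathrm i}\le v_{L,\mathrm i}/\lambda$ for some $L$. Using (5) once more,

$$\sum_{\mathrm i}\mathbb E\,u_{\mathrm i}^p(1-\mathbf 1_{\Omega_{\mathrm i}})\le\lambda^{2-p}\sum_L\sum_{\mathrm i}\mathbb E\,u_{\mathrm i}^2v_{L,\mathrm i}^{p-2}\le\lambda^{2-p}\sum_LS_{\{L\}}.$$

As $S_{\mathcal J}=\sum_{\mathrm i}\mathbb Eu_{\mathrm i}^p$, the last two displays prove the lemma. □

PROOF OF THEOREM 1. Let $R=\sum_{I}\sum_{\mathcal J\in\mathcal P_I}w_{\mathcal J}^pM_{\mathcal J}$, and note that $1\le w_{\mathcal J}\le p^d$. For nonempty $I$, Lemma 3 with $\lambda=1$ gives

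$$S_{\{I\}}\le2^dR+\sum_{I\subsetneq L\subseteq I_d}S_{\{L\}}.$$

By downward induction on $\#I$, it follows that $S_{\{I\}}\le K_dR$ for all nonempty $I$. For arbitrary $I$ and $\mathcal J\in\mathcal P_I$, Lemma 3 with $\lambda=w_{\mathcal J}$ then yields

$$w_{\mathcal J}^pS_{\mathcal J}\le w_{\mathcal J}^2\Big(2^dw_{\mathcal J}^pM_{\mathcal J}+\sum_{I\subsetneq L\subseteq I_d}S_{\{L\}}\Big)\le K_d\,p^{2d}R.$$

Since $p^{2d}\le4^{dp}$, Proposition 1 gives $\mathbb E|Z|^p\le K_d^pR$. □

4.3. *Tail estimates for bounded kernels.* We finish by recovering [1, Theorem 7]. For $\mathcal J\in\mathcal P_I$, let $b_{\mathcal J}$ be the essential supremum of $\|h\|_{\mathcal J}$ with respect to $\mu_{I^c}$.

COROLLARY 1. *If the kernels are bounded, then for $p\ge2$,*

$$\mathbb P\Big(|Z|>K_d\sum_{I\subseteq I_d}\sum_{\mathcal J\in\mathcal P_I}p^{\#I^c+\deg\mathcal J/2}\,b_{\mathcal J}\Big)\le e^{-p},$$

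*and for $s>0$,*

$$\mathbb P(|Z|\ge s)\le e^2\exp\Big[-\frac1{K_d}\min_{I\subseteq I_d,\ \mathcal J\in\mathcal P_I}\Big(\frac s{b_{\mathcal J}}\Big)^{2/(\deg\mathcal J+2\#I^c)}\Big].$$

PROOF. Theorem 1 gives $\|Z\|_p\le K_d\sum_{I,\mathcal J}w_{\mathcal J}b_{\mathcal J}$, so the first bound follows from Markov's inequality.

For the second, we may assume that $h$ is not a.e. zero. Put

$$p=\min_{I,\mathcal J}\big(s/(Cb_{\mathcal J})\big)^{2/(\deg\mathcal J+2\#I^c)},$$

where $C\ge1$ depends only on $d$ and is so large that the threshold in the first bound is smaller than $s$. Then $\mathbb P(|Z|\ge s)\le e^{2-p}$, by the first bound if $p\ge2$ and trivially otherwise. All the exponents are at most $2$, so the claim follows with $K_d=C^2$. □
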